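\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Space-time fractional diffusions with Gaussian noise:\\
a necessary and sufficient condition for solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
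\maketitle

\begin{abstract}
We determine when the Skorohod equation
$(\partial^\beta+\frac\nu2(-\Delta)^{\alpha/2})u=\lambda u\dot W$ has a global
square integrable solution for every $\lambda$. Here $\alpha>0$,
$\beta\in(0,2)$, the dimension is arbitrary, and the time and space covariances
of $\dot W$ are arbitrary nonnegative and nonnegative definite measures. The
criterion is weaker than Dalang's condition and depends on the time covariance.
The fundamental solution may change sign. We also obtain upper and lower moment
bounds. For Riesz kernels they match, which confirms the order of growth
conjectured by Chen, Hu, Hu and Huang.
\end{abstract}

\section{Introduction}

The subject of this article is the linear equation
\begin{equation}\label{E:SPDE}
\begin{cases}
\left(\partial^\beta+\dfrac\nu2(-\Delta)^{\alpha/2}\right)u(t,x)
 =\lambda I_t^r\big[u(t,x)\dot W(t,x)\big], & t>0,\ x\in\R^d,\\[0.6em]
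\partial_t^k u(0,x)=u_k(x), & 0\le k\le\lceil\beta\rceil-1,
\end{cases}
\end{equation}
where $\alpha>0$, $\beta\in(0,2)$, $r\in[0,1/2)$, $\nu>0$ and $\lambda\ne0$.
The operator $\partial^\beta$ is the Caputo derivative, and $I^r_t$ is the
Riemann--Liouville integral of order $r$. The main case is $r=0$, where $I_t^r$
is the identity. The product is a Wick product, and $\dot W$ is a centered
Gaussian noise with
\[
\E[\dot W(t,x)\dot W(s,y)]=\gamma(t-s)\Lambda(x-y).
\]
We assume only that $\gamma$ and $\Lambda$ are nonzero, nonnegative and
nonnegative definite tempered measures. Let $\mu$ be the spectral measure of
$\Lambda$, let $B_R$ be the closed ball of radius $R$ about the origin, and put
\[
\sigma=\beta+r,\qquad \rho=\frac\alpha\beta(2\sigma-1),\qquad
G(t)=\gamma([-t,t]).
\]

Chen, Hu, Hu and Huang \cite[Theorem 3.5]{CHHH} proved that \eqref{E:SPDE} has a
unique solution when $r=0$, $\alpha\le2$ and $\beta>1/2$, under two hypotheses.
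The first is that the fundamental solution $Y$ is nonnegative. The second is
Dalang's condition
\begin{equation}\label{E:Dalang}
\int_{\R^d}\frac{\mu(\ud\xi)}{1+|\xi|^\rho}<\infty .
\end{equation}
For the heat equation this result is in \cite{Dalang,HHNT}. The first hypothesis
fails, for instance, if $\alpha=2$, $\beta>1$ and $d\ge4$ \cite{Pskhu}. It is
removed in \cite[Theorem 3.14]{CHHH} when $\Lambda$ is a Riesz kernel.

Later work has sharpened this picture for particular noises. When the noise is
space-time white, see \cite{CHN,CGS}. When it is independent of time, $\Lambda$
is a product of Riesz kernels and $Y\ge0$, Chen and Eisenberg \cite{CE} found the
exact moment asymptotics, and the blow-up time at the critical exponent. For the
heat equation with fractional noise, the critical case is treated in
\cite{XChen,CDOT}. When both covariances are comparable to powers and $Y\ge0$, Hu
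and Wang \cite{HW} obtained matching moment bounds. Spatially rough noise is
studied in \cite{GSS}, and the Stratonovich equation in \cite{GSW}.

For noise fractional in time, necessary and sufficient conditions on a general
$\mu$ are known for the wave equation \cite{CDST} and for the additive version of
\eqref{E:SPDE} \cite{AAMM}; see also \cite{CLX}. We know of no such criterion for
\eqref{E:SPDE} with time-correlated noise, even in the case of the heat equation.

This paper gives one. For $\sigma>1/2$ and constant initial data, a global
solution exists for every $\lambda$ \emph{if and only if}
\begin{gather}
\mu(B_R)=o(R^\rho)\quad\text{as }R\to\infty,\label{E:A}\\
\int_{|\xi|>1}\frac{G(|\xi|^{-\alpha/\beta})}{|\xi|^\rho}\,\mu(\ud\xi)<\infty .
\label{E:B}
\end{gather}
For $\sigma\le1/2$ this never happens. Condition \eqref{E:B} comes from the first
Wiener chaos, and \eqref{E:A} from the chaoses of high order. We assume no
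scaling, monotonicity or regularity of the covariances, and nothing about the
sign of $Y$.

Two lemmas carry the proof. For sufficiency, the argument of \cite{CHHH,HHNT}
compares $\gamma$ with a multiple of $\delta_0$, so it cannot go beyond
\eqref{E:Dalang}. Lemma \ref{L:key} avoids this comparison by integrating out the
time variables one at a time, starting from the closest pair. For necessity, the
difficulty is cancellation, since $Y$ and its Fourier transform may both change
sign. Lemma \ref{L:pos} shows that positivity is restored by a Laplace transform,
even in the presence of a slowly varying potential.

Section \ref{S:pre} describes the noise and the notion of solution, and Section
\ref{S:main} states the results. Section \ref{S:Y} contains two estimates on $Y$.
The upper and lower moment bounds are proved in Sections \ref{S:up} and
\ref{S:low}, and the criterion is deduced in Section \ref{S:crit}. Appendix
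\ref{S:app} states the classical facts that we use.

\section{Preliminary}\label{S:pre}

Unless indicated otherwise, $c$ and $C$ are positive constants depending only on
$(\alpha,\beta,r,\nu,d)$, and $\asymp$ denotes equality up to such constants. We
write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and
$\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\ud x$. The spectral measures $\mu_0$ and
$\mu$ are normalized by $\int f\ud\gamma=\int\hat f\ud\mu_0$ and
$\int f\ud\Lambda=\int\hat f\ud\mu$ for Schwartz functions $f$. All four measures
are even.

\begin{lemma}\label{L:balls}
For all $s,R>0$ we have $0<\mu(B_{2R})\le C\mu(B_R)$, $0<G(2s)\le CG(s)$, and
\begin{gather}
\sup_z\Lambda(z+B_{1/R})\le CR^{-d}\mu(B_R),\label{E:Lball}\\
\sup_w\gamma([w-s,w+s])\le CG(s),\qquad G(s)\le Cs\,\mu_0([-1/s,1/s]).
\label{E:gball}
\end{gather}
The constants in \eqref{E:gball} are absolute.
\end{lemma}
\begin{proof}
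Fix a Schwartz function $f\ge1_{B_1}$ with $\hat f$ supported in $B_1$. Then
\[
\Lambda(z+B_{1/R})\le\int f(R(y-z))\Lambda(\ud y)
\le R^{-d}\|\hat f\|_\infty\,\mu(B_R).
\]
Exchanging the roles of the two measures gives
$\sup_z\mu(z+B_R)\le CR^d\Lambda(B_{1/R})$. So, for either measure, the mass of a
ball is at most $C$ times that of the centered ball of the same radius. Doubling
and positivity follow by covering. The same argument applies to $\gamma$ and
$\mu_0$.
\end{proof}

The noise is an isonormal process $W$ over the completion $\cH$ of
$C_c^\infty(\R_+\times\R^d)$ for
\begin{equation}\label{E:inner}
\langle f,g\rangle_\cH
=\iint\gamma(\ud v)\Lambda(\ud z)\iint f(s,y)g(s+v,y+z)\,\ud s\,\ud y
=\int\hat f\,\overline{\hat g}\;\ud(\mu_0\otimes\mu).
\end{equation}
The last expression uses the space-time Fourier transform, through which we
regard $\cH$ as a subspace of $L^2(\mu_0\otimes\mu)$. If $f$ is integrable and the
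middle expression is finite for the pair $(|f|,|f|)$, then $f\in\cH$ and
\eqref{E:inner} holds with $g=f$. This follows by mollification for bounded $f$ of
compact support, and then by truncation and dominated convergence. The same is
true in $\cH^{\otimes n}$ and for $L^2(\Omega)$-valued $f$.

The fundamental solution has the spatial Fourier transform
\begin{equation}\label{E:FY}
\hat Y(t,\xi)=t^{\sigma-1}E_{\beta,\sigma}\big(-\tfrac\nu2t^\beta|\xi|^\alpha\big),
\qquad E_{\beta,\sigma}(z)=\sum_{k\ge0}\frac{z^k}{\Gamma(\beta k+\sigma)};
\end{equation}
see \cite{CHHH,CHN,CGS}. Its Laplace transform is
\begin{equation}\label{E:m}
m(z,\xi):=\int_0^\infty e^{-zt}\hat Y(t,\xi)\ud t
=\frac{z^{-r}}{z^\beta+\frac\nu2|\xi|^\alpha},\qquad\Re z>0 .
\end{equation}
Let $J_0$ be the solution of \eqref{E:SPDE} without noise, and let
$\widehat C_T=\sup_{t\le T,\,x}|J_0(t,x)|$. The data $u_0\equiv1$ (and
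$u_1\equiv0$ if $\beta>1$) give $J_0\equiv1$.

\begin{definition}
A \emph{mild solution on $[0,T]$} is an adapted random field $u$ such that, for
all $t\le T$ and $x\in\R^d$, we have $\|u(t,x)\|_2<\infty$, the Skorohod integral
below exists, and
\[
u(t,x)=J_0(t,x)+\lambda\int_0^t\int_{\R^d}Y(t-s,x-y)u(s,y)W(\ud s,\ud y).
\]
\end{definition}

We use the standard reduction to the chaos series; see \cite{CHHH,HHNT} and
\cite[Proposition 1.3.7]{Nualart}. Let $T_n(t)=\{0<s_1<\dots<s_n<t\}$, write
$(s_{n+1},y_{n+1})=(t,x)$, and let $f_n=f_n(\cdot,t,x)$ be the symmetrization of
\[
\lambda^nJ_0(s_1,y_1)\prod_{j=1}^nY(s_{j+1}-s_j,y_{j+1}-y_j)\,1_{T_n(t)}(s).
\]
Any mild solution has the expansion $u(t,x)=\sum_{n\ge0}I_n(f_n)$, where $I_n$ is
the multiple Wiener integral. It is therefore unique. Conversely, this series
defines a solution if $\sum_nn!\|f_n\|^2_{\cH^{\otimes n}}<\infty$ for all $(t,x)$
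and the integrand in the definition belongs to $L^2(\Omega;\cH)$.

\section{Main results}\label{S:main}

The results are expressed through
\[
h(s)=s^{2\sigma-1}\mu\big(B_{s^{-\beta/\alpha}}\big),\qquad
h_0=\limsup_{s\downarrow0}h(s),\qquad
D(\ell)=\int_0^\ell h(s)G(s)\frac{\ud s}{s}.
\]
Thus $h(s)=R^{-\rho}\mu(B_R)$ with $R=s^{-\beta/\alpha}$. By Lemma \ref{L:balls},
$h(s')\asymp h(s)$ for $s\le s'\le2s$.

\subsection{Existence and nonexistence of solutions}

\begin{theorem}\label{T:main}
There are constants $c_*,C_*\in(0,\infty)$, depending only on
$(\alpha,\beta,r,\nu,d)$, such that the following holds for all $T>0$ and
$\lambda\neq0$.
\begin{enumerate}[(a)]
\item If $D(1)<\infty$, $\lambda^2G(T)h_0<c_*$ and $\widehat C_T<\infty$, then
\eqref{E:SPDE} has a unique mild solution on $[0,T]$.
\item If $J_0\equiv1$ and \eqref{E:SPDE} has a mild solution on $[0,T]$, then
$D(1)<\infty$ and $\lambda^2G(T)h_0\le C_*$.
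\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:iff}
Let $\sigma>1/2$ and $J_0\equiv1$.
\begin{enumerate}[(a)]
\item A mild solution exists for all $T$ and all $\lambda$ if and only if
\eqref{E:A} and \eqref{E:B} hold. In that case it exists whenever
$\widehat C_T<\infty$, and it has moments of all orders.
\item If $\gamma(\R)=\infty$, then \eqref{E:A} and \eqref{E:B} are already
necessary for global existence with a single $\lambda\ne0$.
\item A mild solution exists for some $T>0$ and some $\lambda\ne0$ if and only if
$\mu(B_R)=O(R^\rho)$ and \eqref{E:B} holds.
\end{enumerate}
\end{corollary}

Both statements are proved in Section \ref{S:crit}.

\begin{remark}[Comparison with Dalang's condition]
Let $\sigma>1/2$. Condition \eqref{E:Dalang} implies \eqref{E:B}, and it implies
\eqref{E:A} by dominated convergence. If $\gamma$ has an atom at $0$, then
\eqref{E:B} is equivalent to \eqref{E:Dalang}. In general it is not. Let
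$0<\rho<d$, $b\ge0$ and
\[
\mu(\ud\xi)=\sum_{k\ge1}k^{-b}2^{k(\rho-d)}e^{-4^{-k}|\xi|^2}\ud\xi .
\]
Then $\Lambda$ is a sum of Gaussians, and $\mu(B_R)$ is of order
$R^\rho(\log R)^{-b}$. Dalang's condition reads $b>1$. For
$\gamma(t)=|t|^{-\alpha_0}$ with $0\le\alpha_0<1$, our criterion reads $b>0$. For
$\gamma(t)=\sum_{k\ge1}k^{-1-b'}2^ke^{-2^k|t|}$ with $b'>0$, the function $G(s)$ is
of order $(\log\frac1s)^{-b'}$ near $0$, and the criterion reads
\[
b>0\quad\text{and}\quad b+b'>1 .
\]
In particular, neither of \eqref{E:A} and \eqref{E:B} implies the other.
\end{remark}

\begin{remark}[Case $\sigma\le1/2$]
If $\sigma<1/2$, then $h_0=\infty$. For $J_0\equiv1$ there is then no solution on
any interval, however smooth the noise is. If $\sigma=1/2$, then
$h_0=\mu(\R^d)>0$, and there is no solution on a given interval once $|\lambda|$ is
large. So the restriction $\beta>1/2$ in \cite[Theorem 3.5]{CHHH} is necessary.
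\end{remark}

\subsection{The smoothed equation}

The smoothed equation of \cite{CHHH} is \eqref{E:SPDE} with
$r=\lceil\beta\rceil-\beta$. The range $\beta\in(1/2,1]\cup(3/2,2)$ considered there
is exactly the range $r<1/2$. Corollary \ref{C:iff} therefore contains all three
existence results \cite[Theorems 3.5, 3.8 and 3.14]{CHHH}.

\subsection{Moment bounds}

\begin{theorem}\label{T:up}
There are constants $c_*$ and $C$ with the following property. Let $p\ge2$,
$0<\ell\le T$ and $\widehat C_T<\infty$, and assume that
\[
(p-1)\lambda^2\Big(G(T)\sup_{s\le\ell}h(s)+D(\ell)\Big)\le c_* .
\]
Then \eqref{E:SPDE} has a unique mild solution on $[0,T]$, and
$\|u(t,x)\|_p\le\widehat C_T\,e^{CT/\ell}$ for all $t\le T$ and $x\in\R^d$.
\end{theorem}

\begin{theorem}\label{T:low}
For each $\ep\in(0,1)$ there is a constant $C_\ep$ with the following property.
Let $J_0\equiv1$, let $u$ be a mild solution on $[0,T]$, let $p\ge2$ and
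$0<\ell\le T$, and assume that
\[
(p-1)\lambda^2G(T)h(\ell)\ge C_\ep .
\]
Then $\|u(t,x)\|_p\ge e^{T/\ell}$ for all $x$, and for all $t\in[0,T]$ outside a set
of measure at most $\ep T$.
\end{theorem}

These theorems are proved in Sections \ref{S:up} and \ref{S:low}. The next
corollary is proved in Section \ref{S:crit}.

\begin{corollary}\label{C:Riesz}
Let $J_0\equiv1$ and $\Lambda(x)=|x|^{-\kappa}$ with $0<\kappa<\min(\rho,d)$. Put
\[
\theta=2\sigma-1-\frac{\beta\kappa}\alpha,\qquad
N=T\big((p-1)\lambda^2G(T)\big)^{1/\theta}.
\]
There are constants $c,C,N_0$, depending also on $\kappa$, such that for $p\ge2$
and $N\ge N_0$,
\[
e^{cpN}\le\sup_{t\le T}\E|u(t,x)|^p\le e^{CpN}.
\]
If $\gamma=\delta_0$, or $\gamma(t)=|t|^{-\alpha_0}$ with $0\le\alpha_0<1$, then the
supremum is attained at $t=T$.
\end{corollary}

\begin{remark}
For $r=0$ the upper bound has the same order as \cite[Theorem 3.11]{CHHH}, which
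is conjectured to be sharp in \cite[Remark 3.12]{CHHH}. Sharpness of the order was
proved in \cite{HW} for $Y\ge0$ and $\gamma$ comparable to a power. Corollary
\ref{C:Riesz} needs neither assumption. We do not identify optimal constants,
either here or in Theorem \ref{T:main}. They are known in the scale invariant
settings of \cite{CE,CDOT}.
\end{remark}

\section{The fundamental solution: Two estimates}\label{S:Y}

\subsection{A bound for $|Y|$}

Put $q=2^{-\alpha/\beta}$ and
\begin{equation}\label{E:psi}
\psi(t)=t^{\sigma-1}\sum_{j\ge0}2^{-\alpha j}\mu\big(B_{2^jt^{-\beta/\alpha}}\big)^{1/2}
=t^{-1/2}\sum_{j\ge0}q^{j(1/2-r)}h(q^jt)^{1/2}.
\end{equation}

\begin{lemma}\label{L:Y}
There is a constant $C_0$ such that $Y_t=Y(t,\cdot)$ satisfies
\[
\|Y_t\|_{L^1}\le C_0t^{\sigma-1},\qquad
\sup_z\big(|Y_t|*|Y_t|*\Lambda\big)(z)\le C_0^2\,\psi(t)^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{E:ML}, Cauchy's estimates and analyticity at $0$, we have
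$|x^kE^{(k)}_{\beta,\sigma}(-x)|\le C_k\min(x,1/x)$ for $x>0$ and $k\ge1$. Let
$\chi\in C_c^\infty(\R^d)$ equal $1$ near $0$, and set
$g(\xi)=\hat Y(1,\xi)-\hat Y(1,0)\chi(\xi)$. The chain rule gives, for every
multi-index $k$,
\[
|\partial^kg(\xi)|\le C_k|\xi|^{-|k|}\min(|\xi|^\alpha,|\xi|^{-\alpha}).
\]
Split $g$ by a smooth dyadic partition of unity. After $d+1$ integrations by
parts, the inverse transform of the piece at $|\xi|\asymp2^j$ is bounded by
$C2^{-\alpha|j|}P_{2^j}$, where $P_R(x)=R^d(1+R|x|)^{-d-1}$. The inverse transform
of $\chi$ is bounded by $CP_1$. By scaling,
\[
|Y_t|\le Ct^{\sigma-1}\sum_{j\in\mathbb Z}2^{-\alpha|j|}P_{2^jt^{-\beta/\alpha}} .
\]
This proves the first bound. Covering $\R^d$ by cubes of side $1/R$ and using
\eqref{E:Lball}, we get $P_R*\Lambda\le C\mu(B_R)$. Hence
\[
P_R*P_{R'}*\Lambda\le C\min\big(\mu(B_R),\mu(B_{R'})\big)
\le C\mu(B_R)^{1/2}\mu(B_{R'})^{1/2}.
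\]
Summing gives the second bound, since the terms with $j<0$ add up to at most a
constant times the term $j=0$.
\end{proof}

\subsection{Positivity of a Laplace transform}

For $\eta=(\eta_1,\dots,\eta_n)\in(\R^d)^n$ and a bounded function $\phi$, let
\begin{equation}\label{E:V}
V_n(t;\eta)=\int_{T_n(t)}\prod_{j=1}^n\hat Y(s_{j+1}-s_j,\eta_j)\,\phi(s_j)\,\ud s .
\end{equation}
If $\phi\equiv1$, its Laplace transform is $a^{-1}\prod_jm(a,\eta_j)>0$. We need
this positivity for nonconstant $\phi$, uniformly in $\eta$. The weighted Cauchy
estimates on shrinking strips used below come from Nagumo's approach to the
Cauchy--Kovalevskaya theorem \cite{Nagumo}.

\begin{lemma}\label{L:pos}
There is a constant $L_0\ge1$ with the following property. Suppose that
$\phi=e^\Theta$ is bounded on $\R$, where $\Theta$ is analytic in $|\Im s|<T/2$ and
real on $\R$, with $\Theta(0)=0$ and $|\Theta'|\le2/T$. Then for all $n\ge1$, all
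$\eta$ and all $a\ge L_0n/T$,
\[
\int_0^\infty e^{-at}V_n(t;\eta)\ud t\ge\frac{2^{-n-1}}a\prod_{j=1}^nm(a,\eta_j).
\]
\end{lemma}
\begin{proof}
By scaling we may take $a=1$, so that $T\ge L_0n$. For $0\le i<n$ let
\[
k_i(u)=e^{-u}\,\hat Y(u,\eta_{n-i})/m(1,\eta_{n-i}).
\]
These functions are real, and $\int_0^\infty k_i=1$. By \eqref{E:ML},
$|k_i(u)|\le Ce^{-u}u^{\sigma-1}(1+u^{-\beta})$. So there is a constant $M\ge1$,
independent of $\eta$, with
\[
\int_0^\infty|k_i(u)|\,ue^{u/2}\ud u\le M .
\]
We take $L_0=100M$. Define $g_0=1$ and
$g_{i+1}(s)=\phi(s)\int_0^\infty k_i(u)g_i(s+u)\ud u$. Then
\begin{equation}\label{E:gn}
\int_0^\infty e^{-t}V_n(t;\eta)\ud t
=\prod_{j=1}^nm(1,\eta_j)\int_0^\infty e^{-s}g_n(s)\ud s .
\end{equation}
Put $\delta_j(s)=T/4-24Mj-|\Im s|$ and $H=8nT^{-3/2}$. For $j\le n$ the strip
$\{\delta_j>0\}$ contains $\R$. We claim that on this strip $g_j=e^{\chi_j}$, where
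$\chi_j$ is analytic, real on $\R$, and
\begin{equation}\label{E:chi}
|\chi_j'|\le\frac1{2M},\qquad|\chi_j''|\le H\delta_j^{-1/2}.
\end{equation}
This holds for $j=0$ with $\chi_0=0$. Assume it for all $i\le j$, where $j<n$. On
$\{\delta_i>0\}$ set
\[
A_i(s)=\int_0^\infty k_i(u)e^{\chi_i(s+u)-\chi_i(s)}\ud u .
\]
Since $\delta_i$ is constant on horizontal lines, \eqref{E:chi} gives
$|A_i-1|\le1/2$ and $|A_i'|\le MH\delta_i^{-1/2}$. Cauchy's estimate on a disc of
radius $\delta_i(s)/2$ then yields
\[
|(\log A_i)'|\le2MH\delta_i^{-1/2},\qquad|(\log A_i)''|\le6MH\delta_i^{-3/2}.
\]
We have $g_{j+1}=e^{\chi_{j+1}}$ with $\chi_{j+1}=(j+1)\Theta+\sum_{i\le j}\log A_i$.
On $\{\delta_{j+1}>0\}$ we have $|\Theta''|\le8/T^2$ and
$\delta_i=\delta_{j+1}+24M(j+1-i)$. Comparison with integrals gives
\[
\sum_{i\le j}\delta_i^{-1/2}\le\frac{\sqrt T}{24M},\qquad
\sum_{i\le j}\delta_i^{-3/2}\le\frac{\delta_{j+1}^{-1/2}}{12M}.
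\]
Therefore, using $\delta_{j+1}\le T/4$,
\[
|\chi_{j+1}'|\le\frac{2n}T+\frac{H\sqrt T}{12}\le\frac{3n}T\le\frac1{2M},\qquad
|\chi_{j+1}''|\le\frac{H}{\sqrt T}+\frac H2\delta_{j+1}^{-1/2}
\le H\delta_{j+1}^{-1/2}.
\]
The claim follows. Now $g_n(0)=\prod_iA_i(0)\ge2^{-n}$, so $g_n(s)\ge2^{-n}e^{-s/2}$
for $s\ge0$ by \eqref{E:chi}. Inserting this in \eqref{E:gn} proves Lemma
\ref{L:pos}.
\end{proof}

\section{Proof of Theorem \ref{T:up}}\label{S:up}

The theorem will be reduced to the following estimate in the time variables.
Ordering the variables by scale, as we do in its proof, is a familiar device for
Feynman integrals \cite{Hepp}. Here it is combined with a weight that keeps the
bounds summable in $n$.

\begin{lemma}\label{L:key}
For each $A\ge1$ there are $\ep_0,C_1>0$, depending only on $A$, with the following
property. Let $0<\ell\le T$, and let $\varphi:(0,\infty)\to(0,\infty)$ be
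nonincreasing with $\varphi(s/2)\le A\varphi(s)$. Put
$b=\sup_{s\le\ell}s\varphi(s)^2$ and assume that
\[
\ep:=b\,G(T)+\int_0^\ell\varphi(s)^2G(s)\ud s\le\ep_0 .
\]
For $x\in[0,T]^n$ with ordered coordinates $0=x_{(0)}<x_{(1)}<\dots<x_{(n)}$, let
$F(x)=\prod_{i=1}^n\varphi(x_{(i)}-x_{(i-1)})$, and let $F=0$ elsewhere. Then
\begin{equation}\label{E:key}
\sum_{n\ge0}\frac1{n!}\iint F(x)F(x+v)\,\ud x\,\gamma^{\otimes n}(\ud v)
\le e^{C_1T/\ell}.
\end{equation}
\end{lemma}
\begin{proof}
Only $|v_i|\le T$ contributes, so we replace $\gamma$ by its restriction to
$[-T,T]$. This measure is even, has mass $G(T)$, and satisfies the first
inequality in \eqref{E:gball}. In this proof $C$ and $K$ are absolute constants.

\medskip\noindent{\bf Step 1. The weight.}
For $0<s\le\ell$ and $g\ge0$ let
\[
\Psi_s(g)=\int_0^s\varphi(u)\varphi(u\vee g)\ud u .
\]
It is nonincreasing in $g$. Since $\varphi(u)\le\sqrt{b/u}$ on $(0,\ell]$, we have
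$\Psi_s(g)\le2b+\int_0^s\varphi(u)^21_{\{u\ge g\}}\ud u$. Together with
\eqref{E:gball} this gives
\begin{equation}\label{E:Psi}
\Psi_s(g)\le b\big(2+\log_+(s/g)\big),\qquad
\sup_w\int\Psi_s(|w-v|)\gamma(\ud v)\le C\ep .
\end{equation}

A \emph{configuration} $\omega$ is a nonempty finite list of pairs $(x_i,x_i')$ of
real numbers. Write $X=(x_i)$ and $X'=(x_i')$. We call $\omega$
\emph{$\delta$-separated} if $|x_i-x_j|\ge\delta$ and $|x_i'-x_j'|\ge\delta$ for
$i\ne j$. Let $S_v$ be the list obtained by merging $X+v$ and $X'$ in increasing
order, with multiplicities. Its \emph{gaps} are the differences of consecutive
entries. Define
\[
\Phi_s(\omega)=\frac1{8\ep}\int\sum_{g\text{ gap of }S_v}\Psi_s(g)\,\gamma(\ud v).
\]
As $\gamma$ is even, $\Phi_s$ is unchanged when $X$ and $X'$ are exchanged. If
$\omega$ is $\delta$-separated for some $\delta>0$, then $\Phi_s(\omega)$ is finite
by \eqref{E:Psi}. It is then absolutely continuous in $s$, and tends to $0$ as
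$s\downarrow0$.

For each $y\in X$, one of the gaps adjacent to $y+v$ is at most $\dist(y+v,X')$.
Each gap is adjacent to two entries. Hence, for almost every $s$,
\begin{equation}\label{E:rate}
\varphi(s)\int\sum_{y\in X}\varphi\big(s\vee\dist(y+v,X')\big)\gamma(\ud v)
\le16\ep\,\partial_s\Phi_s(\omega).
\end{equation}

\medskip\noindent{\bf Step 2. Adding a pair.}
Let $\omega$ be $s/8$-separated, let $J$ be an interval of length at most $2s$,
and let $w\in\R$. We claim that
\begin{equation}\label{E:add}
\int_J\exp\Phi_s\big(\omega\cup(x,x+w)\big)\ud x\le Ks\,e^{\Phi_s(\omega)}.
\end{equation}
Inserting a point $z$ in a list $S$ creates at most two new gaps, each at least
$\dist(z,S)$. Insert $x+v$ and then $x+w$ in $S_v$. The increase of $\Phi_s$ is at
most
\[
\frac1{4\ep}\int\Big[\Psi_s(\dist(x+v,S_v))+\Psi_s(\dist(x+w,S_v))
+\Psi_s(|w-v|)\Big]\gamma(\ud v).
\]
Put $L_v(z)=\log_+(s/\dist(z,S_v))$. By \eqref{E:Psi} and $bG(T)\le\ep$, this is at
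most
\[
C+\frac14\int\big[L_v(x+v)+L_v(x+w)\big]\frac{\gamma(\ud v)}{G(T)} .
\]
By Jensen's inequality, the exponential of the increase is at most
\[
C\int\big[e^{L_v(x+v)/2}+e^{L_v(x+w)/2}\big]\frac{\gamma(\ud v)}{G(T)} .
\]
Now $e^{L_v(z)/2}\le1+\sum_{y\in S_v}(s/|z-y|)^{1/2}1_{\{|z-y|<s\}}$. Each term of the
sum has integral $4s$, and by separation at most $66$ entries of $S_v$ lie in an
interval of length $4s$. This proves \eqref{E:add}.

\medskip\noindent{\bf Step 3. Anchors.}
Let $y_0=0$. By \eqref{E:Psi}, the configuration with the single pair $(0,0)$ has
$\Phi_\ell\le C$. For $k=1,\dots,\lceil4T/\ell\rceil$ in turn, use \eqref{E:add} with
$s=\ell$ and $w=0$ to choose $y_k\in[(2k-1)\ell/8,\,2k\ell/8]$ such that adding
$(y_k,y_k)$ multiplies $e^{\Phi_\ell}$ by at most $8K$. We call the $y_k$
\emph{anchors}. The resulting configuration $\omega_0$ is $\ell/8$-separated, every
point of $[0,T]$ is within $3\ell/8$ of an anchor, and
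\begin{equation}\label{E:anchor}
\Phi_\ell(\omega_0)\le CT/\ell .
\end{equation}

For $x\in[0,T]^n$, let $X$ consist of the anchors and the $x_i$. We discard the
null set on which two of these points coincide. Let
$\bar F(x)=\prod_{i=1}^n\varphi(x_i-x_i^-)$, where $x_i^-$ is the predecessor of
$x_i$ in $X$. Then $F\le\bar F$, and for a further point $z\in[0,T]$,
\begin{equation}\label{E:Fbar}
\bar F(x,z)\le A\,\varphi(\dist(z,X))\,\bar F(x).
\end{equation}
Indeed, let $g_1$ and $g_2$ be the distances from $z$ to its predecessor and its
successor in $X$. If the successor is an anchor or does not exist, the ratio
$\bar F(x,z)/\bar F(x)$ is $\varphi(g_1)$. Otherwise it is
$\varphi(g_1)\varphi(g_2)/\varphi(g_1+g_2)\le A\varphi(g_1\wedge g_2)$.

\medskip\noindent{\bf Step 4. Removing the closest pair.}
We give each pair a mark $U\in[1,2]$. The marks allow us to average over the
position of a pair while its scale stays fixed. Let $\mathsf m$ be the measure on
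triples $(x,x',U)\in[0,T]^2\times[1,2]$ obtained from
$\ud x\,\gamma(\ud v)\,\ud U$ by setting $x'=x+v$. It is symmetric in $x$ and $x'$.

Given $n$ triples, let $\omega$ consist of $\omega_0$ and the $n$ marked pairs. Put
\begin{gather*}
\cW(\omega)=\bar F(x)\bar F(x'),\qquad
\fs(\omega)=\min_{1\le i\le n}U_i\delta_i,\\
\delta_i=\dist(x_i,X\setminus\{x_i\})\wedge\dist(x_i',X'\setminus\{x_i'\}).
\end{gather*}
For $n=0$ put $\cW=1$ and $\fs=\ell$. We always have $\fs(\omega)\le\ell$, and
$\omega$ is $\fs(\omega)/8$-separated. Removing a triple cannot decrease $\fs$.
Define
\[
a_n=\frac1{n!}\int\cW(\omega)\,\ud\mathsf m^{\otimes n},\qquad
a_n^*=\frac1{n!}\int\cW(\omega)\,e^{\Phi_{\fs(\omega)}(\omega)}\,
\ud\mathsf m^{\otimes n}.
\]
We shall show that, with $\ep_0=1/(64A^4K)$,
\begin{equation}\label{E:telescope}
a_n+a_{n+1}^*\le a_n^* .
\end{equation}
This gives $\sum_na_n\le a_0^*=e^{\Phi_\ell(\omega_0)}$, and \eqref{E:key} follows
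from \eqref{E:anchor} and $F\le\bar F$.

One of the $n+1$ triples attains the minimum defining $\fs$. By symmetry we may
take it to be the last one, $z=(x,x+v,U)$, at the cost of a factor $n+1$. Let
$\omega$ be the configuration of the first $n$ triples, and put
$\delta=\dist(x,X)$ and $\delta'=\dist(x+v,X')$. Then
\[
a_{n+1}^*\le\frac1{n!}\int\ud\mathsf m^{\otimes n}\int\mathsf m(\ud z)\,
\cW(\omega\cup z)\,e^{\Phi_s(\omega\cup z)}\,1_{\{s\le\fs(\omega)\}},
\qquad s:=U(\delta\wedge\delta').
\]
Consider the part of the inner integral where $\delta\le\delta'$. Change variables
from $U$ to $s$. Then $\delta\le s\le2\delta$ and $\ud U\le2\,\ud s/s$. Let $y\in X$
be nearest to $x$. We have $|x-y|\le s$ and $s\vee\dist(y+v,X')\le2\delta'$. By
\eqref{E:Fbar},
\[
\cW(\omega\cup z)\le A^2\varphi(\delta)\varphi(\delta')\cW(\omega)
\le A^4\varphi(s)\,\varphi\big(s\vee\dist(y+v,X')\big)\cW(\omega).
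\]
So this part is at most
\[
A^4\cW(\omega)\int_0^{\fs(\omega)}\!\ud s\,\varphi(s)\int\gamma(\ud v)
\sum_{y\in X}\varphi\big(s\vee\dist(y+v,X')\big)\,
\frac2s\int_{y-s}^{y+s}e^{\Phi_s(\omega\cup(x,x+v))}\ud x .
\]
By \eqref{E:add} and \eqref{E:rate}, it is at most
\[
32A^4K\ep\,\cW(\omega)\int_0^{\fs(\omega)}
e^{\Phi_s(\omega)}\,\partial_s\Phi_s(\omega)\,\ud s
\le\frac12\cW(\omega)\big(e^{\Phi_{\fs(\omega)}(\omega)}-1\big).
\]
The part where $\delta'<\delta$ obeys the same bound, by exchanging $X$ and $X'$.
Adding the two parts and integrating over $\omega$ gives \eqref{E:telescope}. Lemma
\ref{L:key} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:up}]
Write $\bar h=\sup_{s\le\ell}h(s)$. Since $r<1/2$, \eqref{E:psi} and the
Cauchy--Schwarz inequality give
\[
s\psi(s)^2\le C\sum_{j\ge0}q^{j(1/2-r)}h(q^js)\le C\bar h,\qquad s\le\ell .
\]
Moreover,
\[
\int_0^\ell h(q^js)G(s)\frac{\ud s}s
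\le D(\ell)+\bar h\int_0^\ell\big(G(s)-G(q^js)\big)\frac{\ud s}s
\le D(\ell)+\bar h\,G(\ell)\,j\log\frac1q .
\]
Hence $\int_0^\ell\psi^2G\,\ud s\le C(D(\ell)+\bar hG(T))$. Define
\[
\lambda_p=C_0|\lambda|\sqrt{p-1},\qquad
\varphi(s)=\lambda_p\sup_{s\wedge\ell\le u\le\ell}\psi(u).
\]
By Lemma \ref{L:balls}, $\psi(u)\asymp\psi(s)$ for $s\le u\le2s$. So $\varphi$ is
nonincreasing, $\varphi(s/2)\le A\varphi(s)$ for a constant $A$, and
\[
\varphi(s)^2\le C\lambda_p^2\Big(\psi(\ell)^2+\int_s^\ell\psi(u)^2\frac{\ud u}u\Big),
\qquad s\le\ell .
\]
Multiply by $G(s)$, integrate, and use that $G$ is nondecreasing. Since also
$b\le C\lambda_p^2\bar h$, the quantity $\ep$ of Lemma \ref{L:key} satisfies
\[
\ep\le C\lambda_p^2\big(\bar hG(T)+D(\ell)\big).
\]
This is at most $\ep_0$ if $c_*$ is small enough. For $s\ge\ell$ we have
$\psi(s)\le(s/\ell)^{\sigma-1}\psi(\ell)\le e^{s/\ell}\psi(\ell)$. Therefore
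\begin{equation}\label{E:psiphi}
\lambda_p\psi(s)\le e^{s/\ell}\varphi(s)\qquad\text{for all }s>0 .
\end{equation}

We now integrate out the space variables, as in \cite[Section 7]{CHHH}. For
nonnegative $f,g$ on $(\R^d)^n$ let
$\mathcal E(f,g)=\iint f(y)g(y+z)\,\ud y\,\Lambda^{\otimes n}(\ud z)$. Since $\Lambda$ is
nonnegative definite, $\mathcal E(f,g)^2\le\mathcal E(f,f)\mathcal E(g,g)$. Fix
$t\le T$, and for $s\in[0,t]^n$ let $g_s(y)=n!\,|f_n(s,y,t,x)|$. Bound $|J_0|$ by
$\widehat C_T$, and apply Lemma \ref{L:Y} to the variables $(y_j,z_j)$ in
increasing order of $s_j$. Each step yields the factor $C_0^2\psi^2$, evaluated at
the next time increment. With \eqref{E:psiphi} we obtain
\[
(p-1)^n\mathcal E(g_s,g_s)\le\widehat C_T^2\,e^{2T/\ell}F(t-s_1,\dots,t-s_n)^2 .
\]
By \eqref{E:inner} and Lemma \ref{L:key},
\[
\sum_n(p-1)^nn!\|f_n\|^2_{\cH^{\otimes n}}
\le\sum_n\frac{(p-1)^n}{n!}\iint\mathcal E(g_s,g_{s+v})\,\ud s\,\gamma^{\otimes n}(\ud v)
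\le\widehat C_T^2\,e^{(2+C_1)T/\ell}.
\]
So $u=\sum_nI_n(f_n)$ converges in $L^2(\Omega)$. By hypercontractivity
\cite[Theorem 1.4.1]{Nualart}, $\|u(t,x)\|_p^2$ is at most the left side, which is
the stated bound. Finally, the estimate for $n=1$ shows that
$|Y(t-\cdot,x-\cdot)|1_{[0,t]}$ has finite norm in $\cH$. As $\|u(s,y)\|_2$ is
bounded, $Y(t-\cdot,x-\cdot)u1_{[0,t]}$ belongs to $L^2(\Omega;\cH)$. Thus $u$ is
the mild solution.
\end{proof}

\section{Proof of Theorem \ref{T:low}}\label{S:low}

We test $u$ against a Wick exponential and take a Laplace transform in time. For
time-independent noise this method is used in \cite{BCC,CE}; see also
\cite{CDOT}. For general $\gamma$, the functions constant in time need not belong
to the Cameron--Martin space. This is why Lemma \ref{L:pos} is needed.

\begin{proof}[Proof of Theorem \ref{T:low}]
By spatial stationarity we may take $x=0$. Let $n=\lceil T/\ell\rceil$ and
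$R=(n/T)^{\beta/\alpha}$. In this proof the constants may depend on $\ep$.

\medskip\noindent{\bf Step 1. The test function.}
Let $k(s)=1/\cosh(s/T)$, so that $\hat k(\tau)=\pi T/\cosh(\pi T\tau/2)$. Put
$Z=\int k\,\ud\gamma\ge G(T)/2$. Consider the symmetric probability measures
\[
Q_0=Z^{-1}\hat k\,\mu_0,\qquad Q_1=\mu(B_R)^{-1}1_{B_R}\,\mu,
\]
and let $\phi(s)=\int e^{i\tau s}Q_0(\ud\tau)=(k*\gamma)(s)/Z$. On $\R$ we have
$0<\phi\le1=\phi(0)$. In the strip $|\Im s|<T/2$ we have
$|k'/k|=|\tanh(s/T)|/T\le1/T$, hence $|\arg k|\le1/2$ and $\Re k\ge|k|/2$. Since
$\gamma\ge0$, it follows that $\Re\phi>0$ and $|\phi'/\phi|\le2/T$ in the strip. So
$\phi$ satisfies the hypotheses of Lemma \ref{L:pos}.

By the Cauchy--Schwarz inequality, the real functional
$f\mapsto\int\hat f\,\ud(Q_0\otimes Q_1)$ is represented by some $\mathbf e\in\cH$ with
\begin{equation}\label{E:e}
\|\mathbf e\|_\cH^2\le\frac{2\pi T}{G(T)\mu(B_R)} .
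\end{equation}
Let $\eta_j=\xi_1+\dots+\xi_j$, where the $\xi_i$ are independent with law $Q_1$.
Let $w_j(t)$ be the expectation of $V_j(t;\eta)$ from \eqref{E:V}, and let $w_0=1$.
Taking Fourier transforms gives
$\langle f_j(\cdot,t,0),\mathbf e^{\otimes j}\rangle=\lambda^jw_j(t)$. By
\eqref{E:ML},
\begin{equation}\label{E:wup}
|w_j(t)|\le\frac{C^j|t|^{j\sigma}}{\Gamma(j\sigma+1)}
\end{equation}
for $t>0$. Let $\Sigma=\{0<|z|<2,\ |\arg z|<\min(1/4,\vartheta/\beta)\}$, with
$\vartheta$ as in \eqref{E:ML}. Substituting $s_i=ts_i'$ in \eqref{E:V} shows that
$w_j$ extends analytically to $T\Sigma$. There $|\phi|\le e^4$, so \eqref{E:wup}
remains valid on $T\Sigma$.

The function $S_t(\zeta)=\sum_j\zeta^jw_j(t)$ is entire. For real $\zeta$ and
$t\le T$,
\[
S_t(\zeta)=\E\Big[u(t,0)\exp\Big(\frac\zeta\lambda W(\mathbf e)
-\frac{\zeta^2}{2\lambda^2}\|\mathbf e\|_\cH^2\Big)\Big].
\]
H\"older's inequality gives
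\begin{equation}\label{E:dual}
\log\|u(t,0)\|_p\ge\log|S_t(\zeta)|-\frac{\zeta^2\|\mathbf e\|_\cH^2}{2(p-1)\lambda^2},
\qquad\zeta\in\R .
\end{equation}

\medskip\noindent{\bf Step 2. $w_n$ is large at one time.}
Let $a=Ln/T$ with $L\ge L_0$. By (F3) of the appendix and the symmetry of $Q_1$,
the event $\max_{j\le n}|\eta_j|\le2dR$ has probability at least $2^{-n}$. On this
event $m(a,\eta_j)\ge ca^{-\sigma}$, since $R^\alpha\le a^\beta$. The lower bound of
Lemma \ref{L:pos} is positive for every $\eta$. Hence
\begin{equation}\label{E:lap}
\int_0^\infty e^{-at}w_n(t)\ud t\ge a^{-1}(c_1a^{-\sigma})^n,
\end{equation}
with $c_1$ independent of $L$. By \eqref{E:wup}, for $0<\delta<1$,
\begin{align*}
\int_T^\infty e^{-at}|w_n|\,\ud t&\le e^{-aT/2}\int_0^\infty e^{-at/2}|w_n|\,\ud t
\le a^{-1}\big(Ce^{-L/2}a^{-\sigma}\big)^n,\\
\int_0^{\delta T}e^{-at}|w_n|\,\ud t&\le a^{-1}\big(C(\delta L)^\sigma a^{-\sigma}\big)^n,
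\end{align*}
with $C$ independent of $L$ and $\delta$. Fix $L$ large and then $\delta\le\ep/2$
small, so that each bound is at most a quarter of the right side of
\eqref{E:lap}. Then there is $t_0\in[\delta T,T]$ with
$|w_n(t_0)|\ge(c(T/n)^\sigma)^n$.

\medskip\noindent{\bf Step 3. $w_n$ is large at most times.}
By \eqref{E:wup}, for a large constant $C_2$ the function
\[
U(z)=n\log\big(C_2(T/n)^\sigma\big)-\log|w_n(Tz)|
\]
is nonnegative and superharmonic on $\Sigma$. By Step 2, $U(t_0/T)\le Cn$. So
$\int_\delta^1U\le Cn$ by (F4). By Chebyshev's inequality,
\begin{equation}\label{E:good}
|w_n(t)|\ge\big(c_2(T/n)^\sigma\big)^n
\end{equation}
for all $t\in[0,T]$ outside a set of measure at most $\ep T$. Fix such a $t$.

\medskip\noindent{\bf Step 4. $S_t$ is large at a real point.}
Let $K=e^3c_2^{-1}(n/T)^\sigma$. We claim that there is a real $\zeta$ with
\begin{equation}\label{E:real}
|\zeta|\le CK,\qquad|S_t(\zeta)|\ge e^{2n}.
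\end{equation}

\noindent{\it Case I: $\beta\le1$.} By (F2), $\hat Y\ge0$, so all $w_j(t)$ are
nonnegative. Then $S_t(K)\ge K^nw_n(t)\ge e^{3n}$.

\noindent{\it Case II: $\beta>1$.} By \eqref{E:good} and Cauchy's inequality,
$|S_t(\zeta_0)|\ge e^{3n}$ for some complex $\zeta_0$ with $|\zeta_0|=K$. We may
assume that $\zeta_0$ is not real. Since $\sigma>1$, we have
$\Gamma(j\sigma+1)\ge(j!)^\sigma$, and \eqref{E:wup} gives
$\log|S_t(\zeta)|\le CT|\zeta|^{1/\sigma}$ on $\mathbb C$. The Poisson kernel at
$\zeta_0$ is at most $2K/x^2$ for $|x|\ge2K$. So (F5) gives, for $M\ge2$,
\[
3n\le\max_{|x|\le MK}\log_+|S_t(x)|+CTK^{1/\sigma}M^{1/\sigma-1}.
\]
As $TK^{1/\sigma}=Cn$, the last term is at most $n$ for a large constant $M$. This
proves \eqref{E:real}.

\medskip\noindent{\bf Step 5. Conclusion.}
We have $\mu(B_R)=h(T/n)(n/T)^{2\sigma-1}$, and $h(T/n)\asymp h(\ell)$ because
$\ell/2\le T/n\le\ell$. Combining \eqref{E:e}, \eqref{E:dual} and \eqref{E:real},
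\[
\log\|u(t,0)\|_p\ge2n-\frac{Cn}{(p-1)\lambda^2G(T)h(\ell)} .
\]
If $C_\ep$ is the constant $C$ in this inequality, the right side is at least
$n\ge T/\ell$. Theorem \ref{T:low} is proved.
\end{proof}

\section{Proof of Theorem \ref{T:main} and of the corollaries}\label{S:crit}

\begin{proof}[Proof of Theorem \ref{T:main}]
(a) As $\ell\downarrow0$, we have $\sup_{s\le\ell}h(s)\to h_0$ and $D(\ell)\to0$. So
Theorem \ref{T:up} applies with $p=2$ and $\ell$ small.

(b) Let $C_*$ be the constant of Theorem \ref{T:low} for $\ep=1/2$. Suppose that
$\lambda^2G(T)h_0>C_*$. Then there are $\ell_k\downarrow0$ and sets
$E_k\subset[0,T]$ of measure at least $T/2$ on which
$\|u(t,0)\|_2\ge e^{T/\ell_k}$. Some $t$ lies in infinitely many $E_k$, and then
$\|u(t,0)\|_2=\infty$. This contradiction shows that $\lambda^2G(T)h_0\le C_*$.

In particular $h$ is bounded on $(0,1]$. By Lemma \ref{L:Y} and \eqref{E:psi},
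\[
\int|\hat Y(s,\xi)|^2\mu(\ud\xi)\le C_0^2\psi(s)^2\le C_\mu(s^{-1}+s^3),\qquad s>0,
\]
where $C_\mu<\infty$ depends on $\mu$. Put $g(s)=e^{-s}-1_{[0,T]}(s)$. Split the
time axis into unit intervals and use Minkowski's inequality. The norm in
$L^2(\mu_0\otimes\mu)$ of the space-time Fourier transform of $gY$ is then at most
\[
\sum_{k\ge0}\Big(G(1)\int_k^{k+1}g(s)^2\,C_\mu(s^{-1}+s^3)\,\ud s\Big)^{1/2}<\infty .
\]
The transform of $1_{[0,T]}Y$ also lies in $L^2(\mu_0\otimes\mu)$, because
$f_1(\cdot,T,0)\in\cH$. Adding the two, we find that
$m(1+i\tau,\xi)\in L^2(\mu_0\otimes\mu)$.

Let $s_*=\min(1,|\tau|^{-1},|\xi|^{-\alpha/\beta})$. By \eqref{E:m},
$|m(1+i\tau,\xi)|^2\ge c\int_0^{s_*}s^{2\sigma-1}\ud s$. Fubini's theorem and
\eqref{E:gball} now give
\[
\infty>\int_0^1s^{2\sigma-1}\mu_0([-1/s,1/s])\,\mu\big(B_{s^{-\beta/\alpha}}\big)\ud s
\ge cD(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:iff}]
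Condition \eqref{E:A} means $h_0=0$, and $\mu(B_R)=O(R^\rho)$ means $h_0<\infty$.
With $s_\xi=\min(1,|\xi|^{-\alpha/\beta})$, Fubini's theorem and the doubling of $G$
give
\[
D(1)=\int\mu(\ud\xi)\int_0^{s_\xi}s^{2\sigma-2}G(s)\ud s
\asymp\int s_\xi^{2\sigma-1}G(s_\xi)\,\mu(\ud\xi).
\]
So \eqref{E:B} means $D(1)<\infty$. The assertions now follow from Theorems
\ref{T:main} and \ref{T:up}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Riesz}]
Here $h(s)=c_\kappa s^\theta$ with $\theta>0$, and
$D(\ell)\le G(T)h(\ell)/\theta$ for $\ell\le T$. Apply Theorem \ref{T:up} with
$\ell=c'T/N$ and Theorem \ref{T:low} with $\ell=C'T/N$, where $c'$ is small and $C'$
is large. Both values are at most $T$ when $N\ge N_0:=C'$. This gives the two
bounds.

For the last assertion, put $\alpha_0=1$ if $\gamma=\delta_0$, and write $u_\lambda$
for the solution. By scaling, $u_\lambda(t,0)$ has the law of $u_{\lambda'}(1,0)$
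with $\lambda'=\lambda t^{(\theta+1-\alpha_0)/2}$. The Ornstein--Uhlenbeck semigroup
at time $s$ maps $u_\lambda$ to $u_{e^{-s}\lambda}$ and contracts $L^p(\Omega)$.
Hence $\|u_\lambda(t,0)\|_p$ is nondecreasing in $|\lambda|$, and so in $t$.
\end{proof}

\appendix
\section{Classical facts}\label{S:app}

\begin{enumerate}[(F1)]
\item (\cite[Theorem 1.6]{Podlubny}) For $0<\beta<2$ and real $\sigma$ there are
$\vartheta,C>0$ such that
\begin{equation}\label{E:ML}
|E_{\beta,\sigma}(-z)|\le\frac C{1+|z|},\qquad|\arg z|\le\vartheta .
\end{equation}

\item (\cite{Schneider}) If $0<\beta\le1$ and $\sigma\ge\beta$, then
$x\mapsto E_{\beta,\sigma}(-x)$ is completely monotone on $[0,\infty)$. In
particular it is nonnegative.

\item (\cite{BG}) For any $\xi_1,\dots,\xi_n\in B_R\subset\R^d$ there are signs
$\epsilon_i=\pm1$ such that $|\sum_{i\le j}\epsilon_i\xi_i|\le2dR$ for all $j\le n$.

\item Let $\Sigma\subset\mathbb C$ be a bounded domain and $I\subset\Sigma$ a compact
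real interval. There is $C=C(\Sigma,I)$ such that $\int_IU\le C\inf_IU$ for every
nonnegative superharmonic function $U$ on $\Sigma$.

By the Riesz decomposition it is enough to check this for harmonic $U$, and for
the Green function $U=g_\Sigma(\cdot,w)$ uniformly in $w$. Fix a compact
neighborhood $I'\subset\Sigma$ of $I$. Harnack's inequality covers harmonic $U$ and
$w\notin I'$. For $w\in I'$ and $t\in I$ one has
$c\le g_\Sigma(t,w)\le C+\log_+|t-w|^{-1}$, which covers the rest.

\item (\cite[Chapter III]{Koosis}) If $S$ is an entire function of order less than
one and $\zeta_0\notin\R$, then
\[
\log|S(\zeta_0)|\le\frac1\pi\int_\R\frac{|\Im\zeta_0|}{|x-\zeta_0|^2}
\log_+|S(x)|\,\ud x .
\]
\end{enumerate}

\end{document}
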